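\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\K}{\mathrm K}
\newcommand{\D}{\mathrm D}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bdim}{\operatorname{bd}}
\newcommand{\nul}{\operatorname{null}}

\begin{document}
\title{Optimal Barnes integrals for Mellin transformed exponential volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
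A crown of a decorated surface $\bS$ is a boundary circle which carries cusps. Goncharov and Sun expressed the Mellin--Laplace transform of the exponential volume of $\bS$ by Barnes integrals, with about one integration for each cusp. We ask how many integrations are needed.

1. We give an explicit presentation with one integration for each crown.

2. We prove that no presentation has fewer, provided that $\bS$ has negative Euler characteristic and at most one crown has fewer than three cusps. We also show that the triangle and the quadrilateral are the only surfaces with cusps whose transform is a finite sum of $\Gamma$-products. The lower bounds come from an invariant of difference equations which is at most $k$ for every $k$-fold Barnes integral.

3. Some hypothesis on the crowns is necessary: for the sphere with four one-cusped crowns, three integrations suffice.
\end{abstract}

\section{Introduction}

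\subsection{One integration for each crown}

\subsubsection{Exponential volumes and their transforms \cite{GS24, GS26}}

Let $\bS$ be a {\it decorated surface}: a connected oriented surface of genus $g$ with $m$ boundary circles and finitely many marked boundary points, the {\it cusps}. We assume that the first $r\geq 1$ circles, the {\it crowns}, carry $n_1,\dots,n_r\geq 1$ cusps, and that the others carry none. We call $\bS$ {\it stable} if $2g-2+m>0$. The unstable surfaces are the polygons $\D_n$ with $n\geq3$, the punctured discs $\D_n^*$, and the cylinders ${\rm A}_{n_1,n_2}$.

Consider hyperbolic metrics on $\bS$ with geodesic boundary and a horocycle at each cusp. For each boundary interval $e$ fix $\K_e=e^{-\kappa_e}$, where $\kappa_e$ is the signed distance between the horocycles at its ends. Fix also the lengths $l_{r+1},\dots,l_m$ of the circles without cusps. The {\it exponential volume} $\E_\bS$ of Goncharov and Sun \cite{GS24} is the integral of $e^{-W}$ over the resulting moduli space, where $W$ is the total length of the horocyclic arcs. Its {\it Mellin--Laplace transform} is
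\begin{equation}\label{ML}
F_\bS(s,z):=\int \E_\bS\ \prod_e \K_e^{s_e}\,d\log \K_e\ \prod_{j>r}e^{-z_jl_j}\,dl_j .
\end{equation}
By \cite[Theorems 1.2 and 3.1]{GS26}, the function $F_\bS$ is a finite sum of multiple Barnes integrals. The proof there adds one triangle at a time. It uses $n_1+\dots+n_r$ integrations for a stable surface, and $n-3$ for $\D_n$.

\subsubsection{The formula}

Let $s^{(j)}$ be the collection of Mellin variables on the $j$-th crown, and set
$$
G(s_1,\dots,s_n;t):=\prod_{i=1}^n\Gamma(s_i+t)\Gamma(s_i-t).
$$
For stable $\bS$, let $V_{g,m}$ be Mirzakhani's volume polynomial \cite{M07}, and set
$$
\omega_\bS:=\int_{\R_{>0}^m}V_{g,m}(l)\prod_{j\leq r}e^{-t_jl_j}\,l_j\,dl_j\prod_{j>r}e^{-z_jl_j}\,dl_j .
$$
This is a polynomial in the $t_j^{-2}$ and $z_j^{-1}$. In the unstable cases set
$$
\omega_{\D_n}:=\frac1{\Gamma(2t)\Gamma(-2t)}=-\frac{2t\sin 2\pi t}{\pi},\qquad
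\omega_{\D_n^*}:=\frac1{t+z},\qquad
\omega_{{\rm A}_{n_1,n_2}}:=\frac1{(t_1+t_2)^2}.
$$

\begin{theorem}\label{TA}
Let $\re s_e>\eta>0$ and $\re z_j>0$. Then \eqref{ML} converges absolutely, and
\begin{equation}\label{main}
F_\bS(s,z)=\frac{c_\bS}{(2\pi i)^r}\int_{(\eta+i\R)^r}\omega_\bS\ \prod_{j=1}^rG(s^{(j)};t_j)\,dt_j .
\end{equation}
The constant $c_\bS>0$ depends only on $\bS$ and on the normalization of the volume form.
\end{theorem}

In particular $F_\bS$ is symmetric in the variables of each crown. For example, every polygon is given by a single integral:
\begin{equation}\label{poly}
F_{\D_n}(s)=\frac1{2\pi i}\int_{i\R}\frac{\prod_{j=1}^n\Gamma(s_j+t)\Gamma(s_j-t)}{\Gamma(2t)\Gamma(-2t)}\,dt .
\end{equation}
For $n=4$ this is the de Branges--Wilson integral. Its value $2\prod_{i<j}\Gamma(s_i+s_j)/\Gamma(s_1+\dots+s_4)$ is the one obtained in \cite{GS26} from Barnes' lemma.

Theorem \ref{TA} is a short deduction from known ingredients. A crown with fixed neck length is treated in \cite{GS24} and \cite[Section 2.4]{GS26}. The Bessel integral behind \eqref{poly} is familiar in JT gravity \cite{Y19}, and the stable kernels are essentially the Eynard--Orantin forms \cite{EO07}. At $s_e=\frac12$ one gets Chekhov's volumes \cite{Ch24}. Huang and Telpukhovskiy computed these \cite{HT25}, and gave one-fold integrals for the polygons and crowns of a different generalization \cite{HT26}. Our main concern is the converse bound.

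\subsection{The least number of integrations}

\subsubsection{The Barnes dimension}

A {\it $\Gamma$-term} is a function $\Phi=e^{\lambda}\prod_j\Gamma(\ell_j)^{\varepsilon_j}$, where $\varepsilon_j=\pm1$, the functions $\lambda,\ell_j$ are complex affine, and the linear parts of the $\ell_j$ are rational.

\begin{definition}\label{DB}
A {\em $k$-fold Barnes integral} on a connected open set in $\C^n$ is a function $I(x)=\int_{i\R^k}\Phi(x,t)\,dt$, where $k\geq0$ and $\Phi$ is a $\Gamma$-term such that:

{\rm (a)} $\re\ell_j(x,0)\notin\Z_{\leq0}$ on this set whenever $\varepsilon_j=1$;

{\rm (b)} $\frac\pi2\sum_j\varepsilon_j|\ell'_j(u)|>\re\lambda'(iu)$ for all nonzero $u\in\R^k$, where the prime denotes the part linear in $t$.

The {\em Barnes dimension} $\bdim(\bS)$ is the least $k$ such that, on some open set, $F_\bS$ is a finite linear combination of at most $k$-fold Barnes integrals, with rational functions as coefficients.
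\end{definition}

Condition (a) keeps the poles off the contour. By Stirling's formula, (b) gives exponential convergence. Other vertical contours reduce to $i\R^k$ by a translation, and factors $\ell^{\pm1}$ are ratios of $\Gamma$-functions. So the definition covers the presentations of \cite{GS26} as well as \eqref{main}. It puts no bound on the number of summands or of $\Gamma$-factors.

Call a crown {\it large} if it has at least three cusps, and {\it small} otherwise. Let $r_+$ be the number of large crowns. Here is our main result.

\begin{theorem}\label{TB}
{\rm i)} For every stable decorated surface,
$$
\min(r,\ r_++1)\ \leq\ \bdim(\bS)\ \leq\ r .
$$
In particular $\bdim(\bS)=r$ if at most one crown is small.

{\rm ii)} We have $\bdim(\D_n)=1$ for $n\geq5$, and $\bdim(\D_n^*)=1$ for $n\geq 1$. A cylinder has Barnes dimension $1$ or $2$, and it has dimension $2$ if both crowns are large.

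{\rm iii)} We have $\bdim(\bS)=0$ if and only if $\bS$ is the triangle or the quadrilateral.
\end{theorem}

So Theorem \ref{TA} is sharp for every topological type $(g,m,r)$. This does not follow from the product shape of \eqref{main} alone. For instance, a product of two Bessel functions $K_\mu(y)K_\nu(y)$ is a one-fold Barnes integral in the variables $\mu,\nu$ \cite[10.32.19]{DLMF}. Reductions of the number of contours are also common for Feynman integrals, see e.g.\ \cite{DGKN24}.

\subsubsection{Small crowns}

It is natural to expect that $\bdim(\bS)=r$ for all stable surfaces. This is false.

\begin{theorem}\label{TC}
Let $\bS$ have genus $0$ and four boundary circles, each with one cusp. Then $r=4$, but $\bdim(\bS)\leq3$.
\end{theorem}

We do not determine $\bdim(\bS)$ for stable surfaces with two or more small crowns. Nor do we determine it for cylinders with a small crown, except that $\bdim({\rm A}_{1,1})=1$ by Theorem \ref{TB} and \cite[Section 2.5]{GS26}.

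\subsubsection{The method}

In Section \ref{S3} we attach a number, the {\it depth}, to a system of difference equations by taking its singular parts along hyperplanes repeatedly. In Section \ref{S4} we show that a $k$-fold Barnes integral has depth at most $k$. In Section \ref{S5} we show that each large crown adds one to the depth.

In one variable, these singular parts are a form of van Hoeij's valuation growth \cite{vH99} and of Herrad\'on Cueto's vanishing cycles \cite{HC18}. Difference modules of integrals in several variables were studied by Loeser and Sabbah \cite{LS91}. Section \ref{S4} borrows the idea of Gr\"obner deformation \cite{SST00} and Bernstein's dimension count \cite{B72}.

\section{Barnes integrals with one integration for each crown}\label{S2}

We prove Theorem \ref{TA}, starting with the unstable surfaces. We normalize the volumes of $\D_n$ and $\D_n^*$ as in \cite[Section 2]{GS26}.

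\subsection{Polygon}

By \cite[Sections 2.1--2.3]{GS26},
\begin{align}
\E_{\D_3}(\K_1,\K_2,\K_3)&=\exp\Bigl(-\sqrt{\K_1\K_2/\K_3}-\sqrt{\K_2\K_3/\K_1}-\sqrt{\K_3\K_1/\K_2}\Bigr),\notag\\
\E_{\D_{n+1}}(\K_1,\dots,\K_{n+1})&=\frac12\int_0^\infty\E_{\D_n}(\K_1,\dots,\K_{n-1},\K)\,\E_{\D_3}(\K,\K_n,\K_{n+1})\,d\log\K ,\label{glue}
\end{align}
and $F_{\D_3}=2\prod_{i<j}\Gamma(s_i+s_j)$.

Set $\psi_t(\K):=2K_{2t}(2\sqrt\K)$. Its Mellin transform is $\Gamma(s+t)\Gamma(s-t)$. Macdonald's formula \cite[10.32.18]{DLMF} reads
\begin{equation}\label{mac}
\psi_t(\K_1)\psi_t(\K_2)=\frac12\int_0^\infty\E_{\D_3}(\K,\K_1,\K_2)\,\psi_t(\K)\,d\log\K .
\end{equation}
We claim that
\begin{equation}\label{spec}
\E_{\D_n}=\frac1{2\pi i}\int_{i\R}\psi_t(\K_1)\cdots\psi_t(\K_n)\,\frac{dt}{\Gamma(2t)\Gamma(-2t)} .
\end{equation}
Shifting the contour in $K_{i\nu}(y)=\frac12\int_\R e^{-y\cosh v+i\nu v}dv$ gives
$$
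|\psi_t(\K)|\leq e^{-2\theta|t|}\,\psi_0(\K\cos^2\theta),\qquad t\in i\R,\quad 0\leq\theta<\pi/2 .
$$
With $\theta>\pi/3$, this bound justifies all changes of the order of integration below.

The de Branges--Wilson formula \cite[5.13.5]{DLMF} evaluates the right side of \eqref{poly} for $n=4$, as stated in the introduction. Divide it by $\Gamma(s_4)^2$ and let $s_4\to+\infty$. By dominated convergence we get \eqref{poly} for $n=3$. So for $n=3$ both sides of \eqref{spec} have the same Mellin transform, and hence agree. Formulas \eqref{glue} and \eqref{mac} give \eqref{spec} for all $n$ by induction. Its Mellin transform is \eqref{poly}.

\subsection{Crown and cylinder}

By \cite[Section 2.4]{GS26}, the Mellin transform of $\E_{\D_n^*}$ at a fixed neck length $l$ is $2\,\mathcal C(s;l)$, where
\begin{equation}\label{crown}
\mathcal C(s;l)=\frac1{2\pi i}\int_{\eta+i\R}G(s;t)e^{-lt}\,dt .
\end{equation}
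Here we used that $G$ is even in $t$, and moved the contour. Thus $\mathcal C(s;l)=O(e^{-\eta l})$. Integrating against $e^{-zl}dl$ gives \eqref{main} for $\D_n^*$.

For the cylinder, the neck recursion \cite[Theorem 1.7]{GS24} expresses the exponential volume as a positive multiple of $\int_0^\infty\E_{\D^*_{n_1}}\E_{\D^*_{n_2}}\,l\,dl$. Take the Mellin transform and insert \eqref{crown} twice. The integral over $l$ is $(t_1+t_2)^{-2}$.

\subsection{Stable surfaces}

In this case the neck recursion reads
$$
\E_\bS={\rm const}\cdot\int_{\R_{>0}^r}V_{g,m}(l)\prod_{j\leq r}\E_{\D^*_{n_j}}(\K^{(j)},l_j)\,l_j\,dl_j .
$$
Take the transform \eqref{ML} and insert \eqref{crown}. We get \eqref{main}. In all cases the absolute convergence follows from Tonelli's theorem for real $s,z$ and the decay of $\mathcal C$. Theorem \ref{TA} is proved.\qed

\vskip 2mm
For $d\in\Z$ set
$$
B_d(s):=\frac1{2\pi i}\int_{\eta+i\R}G(s;t)\,\frac{dt}{t^{2d+2}} .
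$$
If $d\geq0$, then $(2d+1)!\,B_d(s)=\int_0^\infty\mathcal C(s;l)\,l^{2d+1}dl$, which is positive for positive $s$. By \cite{M07}, $V_{g,m}$ is a nonzero polynomial in the $l_j^2$ with non-negative coefficients. So for stable $\bS$ we have a finite sum
\begin{equation}\label{sum}
F_\bS=\sum_{d_1,\dots,d_m\geq0}v_{d}\prod_{j\leq r}B_{d_j}(s^{(j)})\prod_{j>r}z_j^{-2d_j-1},\qquad v_d\geq0,\ \text{not all zero}.
\end{equation}

\section{The depth of a difference module}\label{S3}

\subsection{Right and left lattices}

Let $E$ be a complex affine space with a rational structure on its translations. An affine subspace is {\it rational} if its direction is defined over $\Q$; its position is arbitrary. A {\it shift group} $\Lambda$ is the group generated by a basis of rational vectors. We write $T^\nu f(x)=f(x+\nu)$.

A {\it module} on $E$ is a finite dimensional vector space over the field $\C(E)$ of rational functions, with a semilinear action of a shift group. We always allow the shift group to shrink: submodules and morphisms need only be compatible with some shift group. Every module has a finite composition series. Its simple subquotients are called its {\it constituents}.

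For an irreducible subvariety $D\subset E$, let $\cO_D\subset\C(E)$ be its local ring and $\Lambda_D\subset\Lambda$ its stabilizer. An {\it $\cO_D$-lattice} in a module is a finitely generated $\cO_D$-submodule which spans it. For a rational hyperplane $H$ we choose an affine equation $\epsilon=0$ with rational linear part $\rho$.

\begin{lemma}\label{lat}
Let $L$ be the $\C[E]$-span of a basis of a module $M$.

{\rm i)} For a rational hyperplane $H$, the lattice $\cO_HT^\nu L$ takes a constant value $M_H^+$ for $\rho(\nu)\gg0$, and a constant value $M_H^-$ for $\rho(\nu)\ll0$. These lattices are $\Lambda_H$-stable and independent of $L$. They are compatible with submodules, quotients and tensor products. They coincide unless $H$ is parallel to one of finitely many hyperplanes.

{\rm ii)} Let $D$ be an irreducible hypersurface which is not a rational hyperplane. Let $e\in\Lambda$ and $D+\C e\neq D$. Then $\cO_DT^{Ne}L=\cO_DT^{-Ne}L$ for large $N$.
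\end{lemma}

\begin{proof}
Fix generators $e_i$ of $\Lambda$. The matrices of $T^{\pm e_i}$ are invertible over $\cO_D$ for all hypersurfaces $D$ outside a finite set $\mathcal D$. We have $\cO_DT^\nu L=T^\nu(\cO_{D+\nu}L)$. So this lattice does not change when $\nu$ is replaced by $\nu\pm e_i$, unless $D+\nu\in\mathcal D$. The exceptional $\nu$ form finitely many cosets of $\Lambda_D$.

For $D=H$ they lie in a slab $|\rho|\leq C$, and there are none unless $H$ is parallel to a member of $\mathcal D$. Two choices of $L$ agree along all but finitely many hypersurfaces. The compatibilities follow by choosing adapted bases. This proves i).

In ii), $D$ is invariant under the complex span of $\Lambda_D$. So $\Lambda_D$ has corank at least $2$, and there is $e'\in\Lambda$ such that $e,e'$ are independent modulo $\Lambda_D\otimes\Q$. For large $N$, a path in $\Lambda$ which follows the broken line $Ne,\ Ne',\ -Ne$ avoids the exceptional cosets.
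\end{proof}

For $\mu\in\Z$ set
$$
M|_H:=M_H^+/\epsilon M_H^+,\qquad
\partial^\mu_HM:=\frac{M_H^+}{M_H^+\cap\epsilon^\mu M_H^-}\ \oplus\ \frac{\epsilon^\mu M_H^-}{M_H^+\cap\epsilon^\mu M_H^-}.
$$
The first is a module on $H$, and $M\mapsto M|_H$ is exact. The second is filtered by the powers of $\epsilon$, with quotients which are modules on $H$, so it too has constituents. Passing to a submodule of $M$ gives a subobject of $\partial_H^\mu M$, and passing to a quotient gives a quotient.

Any two $\Lambda_H$-stable $\cO_H$-lattices have reductions modulo $\epsilon$ with the same constituents. This is the Brauer--Nesbitt argument: one reduces to $\epsilon L_1\subset L_2\subset L_1$, and then both reductions are built from $L_1/L_2$ and $L_2/\epsilon L_1$.

\begin{definition}
Only the zero module has {\em depth $\leq-1$}. Let $k\geq0$. A module $M$ is {\em $k$-uniform} if for each rational hyperplane $H$ there is an integer $\mu_H$ such that, for every constituent $S$ of $M$, all constituents of $\partial_H^{\mu_H}S$ have depth $\leq k-1$. An object has {\em depth $\leq k$} if each of its constituents is $k$-uniform.
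\end{definition}

So uniformity asks for one integer $\mu_H$ which serves all constituents. Modules of rank one are $0$-uniform. Both properties pass to subquotients. By induction on $k$, they are preserved by translations, by tensoring with a module of rank one, and by increasing $k$.

\subsection{Restriction to a hyperplane}

\begin{proposition}\label{res}
Let $E'=\{\delta=0\}$ be a rational hyperplane. If $M$ is $k$-uniform, or has depth $\leq k$, then the same holds for $M|_{E'}$.
\end{proposition}

\begin{proof}
The second claim follows from the first. We prove the first by induction on $k$.

Let $H'$ be a rational hyperplane of $E'$. Choose $e\in\Lambda_{E'}$ not parallel to $H'$. By Lemma \ref{lat} there are finitely many rational hyperplanes $H_i\neq E'$ which contain $H'$ and satisfy $M^+_{H_i}\neq M^-_{H_i}$. Normalize their equations $\epsilon_i$, and the equation $\epsilon$ of $H'$ in $E'$, so that they grow by $1$ along $e$. Then $\epsilon_i|_{E'}=\epsilon$. Put $\mu_i=\mu_{H_i}$ and $\mu=\sum\mu_i$. It suffices to show that $\partial^\mu_{H'}(S|_{E'})$ has depth $\leq k-1$ for each constituent $S$ of $M$.

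Let $A$ be the two dimensional regular local ring of $E$ at $H'$. Let $L$ be the $\C[E]$-span of a basis of $S^+_{E'}$. For $\nu\in\Lambda_{E'}$ the matrix of $T^\nu$ is invertible at the generic point of $E'$. Hence it is invertible at the generic point of $H'+Ne$ for large $|N|$. Therefore the free $A$-modules $L^\pm:=A\,T^{\pm Ne}L$ do not depend on $N\gg0$, and are $\Lambda_{H'}$-stable. Put $L':=\prod\epsilon_i^{\mu_i}\cdot L^-$. Then
$$
L^+/\delta L^+=(S|_{E'})^+_{H'},\qquad L'/\delta L'=\epsilon^\mu(S|_{E'})^-_{H'} .
$$
Both $L^+$ and $L'$ localize at $E'$ to $S^+_{E'}$. No other irreducible hypersurface through $H'$ is invariant under $\C e$. So by Lemma \ref{lat} they have the same localization at every height one prime of $A$, except at the $H_i$.

Let $Q=L^+/(L^+\cap L')$. Its localization $Q_i$ at $H_i$ is a summand of $\partial^{\mu_i}_{H_i}S$. A free $A$-module is the intersection of its localizations at the height one primes, so $Q$ embeds in $\bigoplus Q_i$. Filter $\bigoplus Q_i$ by the summands and by the powers of $\epsilon_i$, and take the induced filtration of $Q$. Each graded piece is a $\Lambda_{H'}$-stable $A/\epsilon_i$-lattice in a module $Q'$ on $H_i$ of depth $\leq k-1$. The function $\delta$ is a uniformizer of $A/\epsilon_i$. So the reduction of this piece modulo $\delta$ has the same constituents as $Q'|_{H'}$, and has depth $\leq k-1$ by induction.

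Hence $Q/\delta Q$ has depth $\leq k-1$. It maps onto the first summand of $\partial^\mu_{H'}(S|_{E'})$. For the second summand, exchange $L^+$ and $L'$.
\end{proof}

\begin{definition}
$\cP_k$ is the sum of all $k$-uniform modules which consist of meromorphic functions on $E$.
\end{definition}

For a meromorphic function $f$ on $\C^n$, let $\langle f\rangle$ be the $\C(x)$-span of its $\Z^n$-translates.

\begin{corollary}\label{P}
{\rm i)} $\cP_k$ is stable under translations, and under multiplication by rational functions and $\Gamma$-terms.

{\rm ii)} If $f\in\cP_k$, then $\langle f\rangle$ is a subquotient of a finite direct sum of $k$-uniform modules.

{\rm iii)} Let $f\in\cP_k$, and let $(\delta,y)$ be affine coordinates with rational linear parts. Then each Laurent coefficient of $f$ at $\delta=0$ lies in $\cP_k$. So does the restriction of $f$ to any rational subspace which contains a point where $f$ is holomorphic.
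\end{corollary}

\begin{proof}
Part i) is clear. Part ii) holds since a module of functions has finitely many $\Z^n$-translates.

For iii), let $f$ lie in a $k$-uniform module $M$, and let $E'=\{\delta=0\}$. The functions in $M^+_{E'}$ have poles of bounded order along $E'$. So for large $i$ we have $f\in\delta^{-i}M^+_{E'}$, and taking the given Laurent coefficient kills $\delta^iM^+_{E'}$. This operation is $\C(y)$-linear and commutes with $\Lambda_{E'}$. The module $\delta^{-i}M^+_{E'}/\delta^iM^+_{E'}$ over $\C(y)$ has the same constituents as $M|_{E'}$. It is $k$-uniform by Proposition \ref{res}, and so is its image. The last claim follows by iteration.
\end{proof}

\section{The depth of a Barnes integral}\label{S4}

\subsection{Barnes systems}

Let $M$ be a module on $E$ with shift group $\Lambda$. Regard the ring $\C[\Lambda]$ of shift operators with constant coefficients as the ring of functions on a torus $\mathbb T$. A $\Q$-vector space $\Theta$ of rational linear forms determines a subtorus $\mathbb G_\Theta\subset\mathbb T$ of dimension $\dim\Theta$. It also determines a grading of $\C[\Lambda]$, in which $T^\nu$ has degree $\nu|_\Theta$.

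\begin{definition}
A {\em Barnes system} for $f\in M$ consists of such a space $\Theta$, a point $c\in E$, a finite family of monomials $w_j=T^{\nu_j}$, $j\in J$, and a $\Theta$-homogeneous ideal $\mathfrak z\subset\C[\Lambda]$, such that
\begin{equation}\label{sys}
\mathfrak z f=0,\qquad \theta(x-c)\,f=\sum_{j\in J}\theta(\nu_j)\,w_jf\quad\text{for all }\theta\in\Theta .
\end{equation}
Let $Z\subset\mathbb T$ be the zero set of $\mathfrak z$. Let $\nul(J,\Theta)$ be the dimension of the space of linear relations among the $\nu_j|_\Theta$, $j\in J$. The {\em complexity} of the system is
$$
\dim Z-\dim\Theta+\nul(J,\Theta).
$$
\end{definition}

The set $Z$ is $\mathbb G_\Theta$-stable. So the complexity can be negative only if $Z$ is empty, and then $f=0$.

\begin{proposition}\label{key}
Let $f$ have a Barnes system of complexity $\leq k$, where $k\geq0$. Then $f$ lies in a $k$-uniform submodule. Hence the span of all $T^\nu f$, $\nu\in\Lambda$, has depth $\leq k$.
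\end{proposition}

\begin{proof}
The second claim follows from the first, since the span lies in a sum of translates of that submodule. It also holds for $k=-1$. We use induction on $k$, and assume $f\neq0$.

\vskip 1mm
{\it 1. Removing the $\Gamma$-prefactor.} Suppose that some $\nu_j|_\Theta$ takes part in no linear relation. Choose $\theta_0\in\Theta$ with $\theta_0(\nu_i)=\delta_{ij}$. Shrink $\Lambda$ to $\{\nu:\theta_0(\nu)\in\Z\}$, and intersect $\mathfrak z$ with the smaller ring. This keeps all $\nu_i$ and $\dim Z$.

Let $\gamma=\Gamma(\theta_0(x-c))$ and $f'=\gamma^{-1}\otimes f$. Then \eqref{sys} gives $w_jf'=f'$. The ideal $\mathfrak z$ is generated by elements of degree zero. These, and the $w_i$ with $i\neq j$, commute with $\gamma$. So
$$
\{\theta\in\Theta:\theta(\nu_j)=0\},\qquad J\setminus\{j\},\qquad \mathfrak z+(w_j-1)
$$
form a Barnes system for $f'$. Both $\dim Z$ and $\dim\Theta$ drop by one, and the space of relations is unchanged. Tensoring with $\gamma$ preserves uniformity. Repeating this, we may assume that {\it every $\nu_j|_\Theta$ takes part in a relation.}

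\vskip 1mm
{\it 2. A filtration.} Replace $M$ by the span of the $T^\nu f$. We show that $\partial^0_HM$ has depth $\leq k-1$ for each $H$, so that $M$ is $k$-uniform. Changing the sign of $\rho$ exchanges the two summands, so we treat only the first. Normalize $\rho$ by $\rho(\Lambda)=\Z$, and set
$$
V_d:=\sum_{\rho(\nu)\leq d}\cO_H\,T^\nu f .
$$
Apply Lemma \ref{lat} to a basis which consists of shifts of $f$. We see that $V_d=M_H^-$ for $d\ll0$, and $V_d\supset M_H^+$ for $d\gg0$. Since $M^-_H$ is $\Lambda_H$-stable, each $V_d$ lies in some $\epsilon^{-i}M_H^-$. So it suffices to show that each $V_d/(V_{d-1}+\epsilon V_d)$ has depth $\leq k-1$.

A shift of $f$ satisfies \eqref{sys} with another point $c$, so we may take $d=0$. The module $V_0/(V_{-1}+\epsilon V_0)$ on $H$ is spanned by the $\Lambda_H$-shifts of the class $\bar f$ of $f$. Assume $\bar f\neq0$. By induction, it remains to find a Barnes system of complexity $\leq k-1$ for $\bar f$.

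\vskip 1mm
{\it 3. Initial forms.} Give $T^\nu$ the weight $\rho(\nu)$, and give polynomials in $x$ the weight zero. If an operator with polynomial coefficients kills $f$, then its part of top weight, shifted to weight zero, kills $\bar f$.

Split $J=J_+\cup J_0\cup J_-$ by the sign of $\rho(\nu_j)$. Let $\Theta_0\subset\Theta$ be the annihilator of the $\nu_j$ with $j\in J_+$, and let $\Theta'$ be its restriction to $\Lambda_H$. For $\theta\in\Theta_0$ we get
$$
\theta(x-c)\bar f=\sum_{j\in J_0}\theta(\nu_j)w_j\bar f .
$$
If $\rho\notin\Theta_0$, we can move $c$ into $H$ without changing these equations. If $\rho\in\Theta_0$, then $\rho(x-c)\bar f=0$, so $c\in H$ already.

For $\theta\notin\Theta_0$, the top part of \eqref{sys} is the top part of the linear form $\sum_{j\in J_+}\theta(\nu_j)w_j$. Treat the $w_j$ as independent variables. These linear forms span a space of dimension $|J_+|-\nul(J_+,\Theta)$, and hence so do their top parts. So the top parts cut out a linear subspace of $\C^{J_+}$ of dimension $\nul(J_+,\Theta)$.

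Let $\mathfrak z^\flat\subset\C[\Lambda]$ be generated by these top parts and by the initial ideal of $\mathfrak z$. It is homogeneous for $\rho$ and for $\Theta_0$. Its weight zero part $\mathfrak z'\subset\C[\Lambda_H]$ kills $\bar f$. So $(\Theta',c,J_0,\mathfrak z')$ is a Barnes system for $\bar f$.

\vskip 1mm
{\it 4. Its complexity.} The initial ideal is a flat degeneration of $\mathfrak z$. So its zero set is a union of $\mathbb G_\Theta$-orbits which form a family of dimension $\leq\dim Z-\dim\Theta$. On each orbit, the fibers of the map $(w_j)_{j\in J_+}$ have dimension $\dim\Theta_0$. Hence the zero set of $\mathfrak z^\flat$ meets each orbit in dimension $\leq\dim\Theta_0+\nul(J_+,\Theta)$. The zero set of $\mathfrak z'$ has dimension one less than that of $\mathfrak z^\flat$. Finally,
$$
\nul(J_+,\Theta)+\nul(J_0,\Theta')=\nul(J_+\cup J_0,\Theta).
$$
So the new complexity is at most
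$$
\dim Z-\dim\Theta+\nul(J_+\cup J_0,\Theta)-1+(\dim\Theta_0-\dim\Theta').
$$
If $\rho\notin\Theta_0$, the last bracket is $0$, and we are done. If $\rho\in\Theta_0$, the bracket is $1$ and $J_+$ is empty. Then $J_-$ is not empty, since otherwise \eqref{sys} would give $\rho(x-c)f=0$. By Step 1, $\nul(J_0,\Theta)\leq\nul(J,\Theta)-1$. So the complexity is again at most $k-1$.
\end{proof}

\subsection{The system of a Barnes integral}

\begin{theorem}\label{depth}
Every $k$-fold Barnes integral extends to a meromorphic function in $\cP_k$.
\end{theorem}

\begin{proof}
We use induction on $k$. A $\Gamma$-term spans a module of rank one, which settles $k=0$.

After rescaling $t$, the integral takes the form $e^{\lambda_0(x)}\mathcal I(a(x))$. Here $a(x)$ is an affine map with rational linear part, and
$$
\mathcal I(a)=\int_{i\R^k}e^{\lambda(t)}\prod_{j=1}^N\Gamma_j\bigl(a_j+\ell_j(t)\bigr)\,dt .
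$$
The form $\lambda$ is linear, and the $\ell_j$ are integral linear forms. They have rank $k$ by condition (b). Each $\Gamma_j(w)$ is either $\Gamma(w)$ or $e^{\pi iw}/\Gamma(1-w)$, so $\Gamma_j(w+1)=w\Gamma_j(w)$.

The function $\mathcal I$ is holomorphic off the walls $\re a_j\in\Z_{\leq0}$ of the factors with $\Gamma_j=\Gamma$. Regard it as a function of $(x,a)$ which is independent of $x$. By Corollary \ref{P}, applied to the graph of $a(x)$, it suffices to show that $\mathcal I$ extends from each chamber to an element of $\cP_k$.

\vskip 1mm
{\it 1. Crossing a wall.} Take a point which lies on a wall $\re a_j=-p$ and on no other. If $\ell_j=0$, then $\mathcal I$ is meromorphic there. Otherwise choose rational coordinates with $\ell_j=t_1$. For small $\eta$, the integrals with $\re t_1=\pm\eta$ continue the two adjacent branches of $\mathcal I$ across the wall. They differ by the residue at $t_1=-p-a_j$, which is a $(k-1)$-fold Barnes integral. So by induction it suffices to treat the chamber which contains $\{\re a_j>0\text{ for all }j\}$.

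\vskip 1mm
{\it 2. Equations.} Let $T_j$ be the unit shift of $a_j$. Let $\Theta$ be the space of rational forms $\theta=\sum\theta_ja_j$ with $\sum\theta_j\ell_j=0$. It has dimension $N-k$. The equation for $\Gamma_j$, and the shift of the contour by $v\in\Z^k$, give
\begin{equation}\label{univ}
\theta(a)\,\mathcal I=\sum_j\theta_jT_j\mathcal I\quad(\theta\in\Theta),\qquad e^{\lambda(v)}T^{\ell(v)}\mathcal I=\mathcal I .
\end{equation}
We read these as identities between germs of functions on the sets where all $\re a_j$ are large.

\vskip 1mm
{\it 3. Finite rank.} Let $\mathcal F_R$ be the $\C$-span of the germs $T^\nu(p\,\mathcal I)$, where $p\in\C[a]$ and $|\nu|_1+\deg p\leq R$. The first equation in \eqref{univ} lets us take $p$ to be a polynomial in $k$ forms complementary to $\Theta$. The second lets us take one $\nu$ in each class modulo $\ell(\Z^k)$. So $\dim\mathcal F_R=O(R^k\cdot R^{N-k})$.

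If $q$ shifts of $\mathcal I$ are independent over $\C(a)$, then $\dim\mathcal F_R\geq(q+o(1))R^N/N!$. Hence the shifts of $\mathcal I$ span a finite dimensional space over $\C(a)$. In particular $\mathcal I$ is a $\C(a)$-linear combination of the $(T_1\cdots T_N)^i\mathcal I$ with $i\geq1$. This continues $\mathcal I$ meromorphically to $\C^N$.

\vskip 1mm
Now \eqref{univ}, together with the invariance under the shifts of $x$, is a Barnes system with $w_j=T_j$. It has $\dim Z=\dim\Theta=N-k$ and $\nul(J,\Theta)=k$. Proposition \ref{key} completes the proof.
\end{proof}

\section{The Barnes dimension of decorated surfaces}\label{S5}

\subsection{External products}

For modules $M,M'$ in separate variables $x,y$, let $M\boxtimes M'$ be the localization of $M\otimes_\C M'$ to $\C(x,y)$. For modules of functions, it is the span of the products.

\begin{lemma}\label{box}
If $S$ and $S'$ are simple, then so is $S\boxtimes S'$. If moreover $S\boxtimes S'$ embeds in $M\boxtimes M'$, then $S$ embeds in $M$.
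\end{lemma}

\begin{proof}
For each shift group, the endomorphisms of $S$ form a finite dimensional division algebra over $\C$, so they are scalars. By the density theorem, $S\otimes_\C S'$ is simple over the tensor product of the two rings of difference operators. A nonzero submodule of $S\boxtimes S'$ meets $S\otimes_\C S'$, as one sees by clearing denominators. This proves the first claim.

Write the embedding as a matrix in bases of $S'$ and $M'$. A nonzero entry, evaluated at a generic $y$, is a nonzero morphism $S\to M$.
\end{proof}

Call a simple module $S$ on $\C$ {\it mixed} if there is a point $\alpha$ such that $S_\alpha^+\neq(x-\alpha)^\mu S_\alpha^-$ for all $\mu\in\Z$.

\begin{lemma}\label{mix}
If $S_1,\dots,S_p$ are mixed, then $S_1\boxtimes\dots\boxtimes S_p$ does not have depth $\leq p-1$.
\end{lemma}

\begin{proof}
For $p=0$ the product is $\C\neq0$. Let $p>0$, and let $H=\{x_1=\alpha\}$, where $S_1$ is mixed at $\alpha$. The lattices of the product along $H$ are induced from those of $S_1$. So for every $\mu$, the result of applying $\partial_H^\mu$ has the constituent $S_2\boxtimes\dots\boxtimes S_p$. Now use induction.
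\end{proof}

From now on we keep one variable $x=s_1$ on a crown with $n$ cusps. We fix $s_2,\dots,s_n>0$ so that $1,s_2,\dots,s_n$ are linearly independent over $\Q$. The unit shift $T$ of $x$ multiplies $G$ by $x^2-t^2$. So the operator $U:=x^2-T$ multiplies $G$ by $t^2$, and
\begin{equation}\label{U}
UB_d=B_{d-1}.
\end{equation}

\subsection{Large crowns and polygons}

\begin{proposition}\label{large}
Let $f=B_{-1}$ with $n\geq3$, or $f=F_{\D_n}$ with $n\geq5$. Then $\langle f\rangle$ has a quotient $\widehat M$ such that the images of $U^if$, $i\geq0$, are linearly independent over $\C$, and every simple submodule of $\widehat M$ is mixed.
\end{proposition}

\begin{proof}
Up to a constant, $f=\int_{i\R}G\chi\,dt$. Here $\chi=1$ for the crown, and $\chi=t\sin2\pi t$ for the polygon.

\vskip 1mm
{\it 1. The quotient.} The weight $w(t)=\chi(t)\prod_{i\geq2}\Gamma(s_i+t)\Gamma(s_i-t)$ has constant sign on $i\R$, and decays exponentially there. For $t\in i\R$ and $x\to+\infty$, Stirling's series gives
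$$
\frac{\Gamma(x+t)\Gamma(x-t)}{\Gamma(x)^2}\sim\sum_{j\geq0}p_j(t^2)\,x^{-j},\qquad p_j(t^2)=\frac{t^{2j}}{j!}+\text{lower terms}.
$$
The remainders are polynomially bounded in $t$ for $|t|\leq x^{1/4}$, and the left side is at most $1$ for all $t\in i\R$. So we may integrate term by term against $t^{2i}w(t)$.

Taking the asymptotic expansion is therefore a morphism $\langle f\rangle\to\Gamma(x)^2\,\C((1/x))$. Let $\widehat M$ be its image. Suppose that $Q(U)f$ has zero expansion, where $Q$ is a polynomial over $\C$. Then $Q(t^2)$ is orthogonal to all polynomials in $t^2$ with respect to $w$. So $Q=0$.

\vskip 1mm
{\it 2. A recurrence.} Put $A(t)=\prod_{i=1}^n(s_i+t)$. The function $AG=\prod\Gamma(s_i+t+1)\Gamma(s_i-t)$ is even in $t+\frac12$. Moving the contour to $\re t=-\frac12$ shows that its integrals against $t+\frac12$ and against $\sin2\pi t$ vanish. Hence $\int_{i\R}PG\chi\,dt=0$, where $P$ is the even part of $(t+\frac12)A(t)$ for the crown, and the even part of $A(t)/t$ for the polygon. Set
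$$
\cA=\{0,\tfrac12,s_2,\dots,s_n\}\ \text{ for the crown},\qquad\cA=\{s_2,\dots,s_n\}\ \text{ for the polygon}.
$$
Let $h=|\cA|$, $q=\lfloor h/2\rfloor$ and $\sigma=\sum_{a\in\cA}a$. The polynomial $P$ has total degree $h$ in $(x,t)$. Write $P=\sum_{j=0}^qc_j(x)\prod_{0\leq i<j}((x+i)^2-t^2)$. Then $\deg c_j\leq h-2j$, and
\begin{equation}\label{rec}
\sum_{j=0}^qc_j(x)\,T^jf=0,\qquad c_0=P|_{t=x}=\prod_{a\in\cA}(x+a),\qquad
c_q=\begin{cases}\pm1,&n\text{ odd},\\ \pm(x+\sigma),&n\text{ even}.\end{cases}
\end{equation}
Let $\widetilde M$ be the module with basis $f,\dots,T^{q-1}f$ defined by \eqref{rec}. It maps onto $\widehat M$.

\vskip 1mm
{\it 3. Local structure.} The zeros of $c_0c_q$ are simple and distinct modulo $\Z$. The lattices at $\alpha$ spanned by $T^jf,\dots,T^{j+q-1}f$ and by $T^{j+1}f,\dots,T^{j+q}f$ coincide, unless $c_0c_q$ vanishes at $\alpha+j$. In that case one contains the other with colength one.

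For a subquotient $S$ of $\widetilde M$, define $i_\alpha$ by $\det S_\alpha^+=(x-\alpha)^{i_\alpha}\det S_\alpha^-$. It follows that $i_\alpha\in\{0,1\}$ for $\alpha\in-\cA+\Z$. If $n$ is even, then $i_\alpha\in\{0,-1\}$ for $\alpha\in-\sigma+\Z$. In all other cases $i_\alpha=0$. If $\Delta(x)$ is the determinant of $T^N$ in a basis of $S$, then
\begin{equation}\label{ind}
i_\alpha=\sum_{j\in\Z}\operatorname{ord}_{\alpha+Nj}\Delta .
\end{equation}

At infinity, put $\tau=x^{-2}T$. By the degrees of the $c_j$, the lattice spanned by $f,\dots,\tau^{q-1}f$ over the local ring at infinity is stable under $\tau^{\pm1}$. The part of top degree of $P$ is $x^{h-2q}t^{2q}$, so $(1-\tau)^q=0$ on this lattice modulo $1/x$. We draw two conclusions. First, using the induced lattice in $S$, we get $\deg\Delta=2N\operatorname{rk}S$. Second, by the Brauer--Nesbitt argument, $\tau$ is unipotent modulo $1/x$ on any stable lattice in any $T$-stable subquotient of $\widetilde M$.

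\vskip 1mm
{\it 4. Conclusion.} Suppose that a simple submodule $S\subset\widehat M$ is not mixed. Then its rank divides every $i_\alpha$. Since $\deg\Delta>0$, formula \eqref{ind} shows that some $i_\alpha$ equals $\pm1$. So $S$ has rank one. It is spanned by a series $\phi=\Gamma(x)^2x^d(1+O(1/x))$ with $d\in\Z$.

Let $N\geq1$ be minimal such that $T^N\phi/\phi$ is rational. A periodic series in $\C((1/x))$ is constant. So $\phi,\tau\phi,\dots,\tau^{N-1}\phi$ span pairwise non-isomorphic modules, and are independent. Modulo $1/x$ they are cyclically permuted by $\tau$. Unipotence forces $N=1$.

Thus $\Delta=T\phi/\phi=x^2(1+d/x+\dots)$ is rational, and the sum of its zeros minus the sum of its poles is an integer. Let $\cA'=\{a\in\cA:i_{-a}=1\}$ and $\iota=-i_{-\sigma}\in\{0,1\}$. By \eqref{ind},
$$
|\cA'|=2+\iota,\qquad\sum_{a\in\cA'}a\equiv\iota\sigma\pmod\Z .
$$
No two distinct elements of $\cA$ add up to an integer, so $\iota=1$. Then $n$ is even and $\cA'\supset\cA\setminus\{0\}$. The last set has at least four elements, whereas $|\cA'|=3$. This is a contradiction.
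\end{proof}

\subsection{Small crowns}

\begin{lemma}\label{small}
Let $n\leq2$, $M_0=\langle B_0\rangle$ and $M_{-1}=\langle B_{-1}\rangle$. Then $M_{-1}$ and $M_0/M_{-1}$ have rank one, and the extension does not split. At the point $x=0$,
$$
M_{-1}^+=x\,M_{-1}^-,\qquad(M_0/M_{-1})^+=x^2\,(M_0/M_{-1})^- .
$$
\end{lemma}

\begin{proof}
The beta integral and Barnes' first lemma give
$$
B_{-1}=4^{-x}\Gamma(2x)\quad(n=1),\qquad B_{-1}=\frac{\Gamma(2x)\Gamma(2s_2)\Gamma(x+s_2)^2}{\Gamma(2x+2s_2)}\quad(n=2).
$$
In both cases $B_{-1}$ has simple poles at $0,-\frac12,-1,\dots$. By \eqref{U} we have $x^2B_0(x)=B_0(x+1)+B_{-1}(x)$. Since $B_0$ is holomorphic for $\re x>0$, it has triple poles at $0,-1,-2,\dots$. So $B_0\notin M_{-1}$, and $M_0/M_{-1}\cong\langle\Gamma(x)^2\rangle$. This gives the ranks and the lattices.

A splitting would give a nonzero function $\phi=R_0B_0+R_1B_{-1}$, with $R_0,R_1$ rational, such that $\phi/\Gamma(x)^2$ is periodic. This ratio is holomorphic for large $\re x$, hence entire. The triple poles then force $R_0=0$, and the poles at the half-integers force $R_1=0$.
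\end{proof}

\subsection{Several crowns}

\begin{proposition}\label{prod}
Let $x_1,\dots,x_p$ be the variables of $p$ large crowns, and let $x_0$ be the variable of a small crown.

{\rm i)} If $p\geq1$, a nontrivial $\C$-linear combination of products $\prod_{j=1}^pB_{d_j}(x_j)$, $d_j\in\Z$, does not lie in $\cP_{p-1}$.

{\rm ii)} If $p\geq0$, a nontrivial $\C$-linear combination of products $\prod_{j=0}^pB_{d_j}(x_j)$ with $d_0\geq0$ does not lie in $\cP_p$.
\end{proposition}

\begin{proof}
The spaces $\cP_k$ are stable under the operators $U_j$ in the variables $x_j$. So by \eqref{U} we may assume that $d_1,\dots,d_p<0$ in all terms.

i) Let $\varphi$ be the combination. By Proposition \ref{large}, its image in $\widehat M_1\boxtimes\dots\boxtimes\widehat M_p$ is nonzero. Let $S$ be a simple submodule of the image of $\langle\varphi\rangle$. By Lemma \ref{box}, $S\cong S_1\boxtimes\dots\boxtimes S_p$ for simple submodules $S_j\subset\widehat M_j$. These are mixed. So by Lemma \ref{mix}, $\langle\varphi\rangle$ has a constituent $S$ which does not have depth $\leq p-1$. Now apply Corollary \ref{P} ii).

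ii) Suppose that the combination lies in $\cP_p$. Let $d$ be the largest value of $d_0$ which occurs. Applying $U_0^d$, we get
$$
B_0(x_0)\,\varphi+\sum_{i=1}^dB_{-i}(x_0)\,\varphi_i\in\cP_p .
$$
Here $\varphi$ and $\varphi_i$ do not depend on $x_0$, and $\varphi$ is as in i). If $p=0$, then $\varphi$ is a nonzero constant, and we put $S=\C$.

Let $\mathfrak J$ be the left ideal of difference operators in $x_0$ which kill $B_{-1},\dots,B_{-d}$. The quotient of the ring of operators by $\mathfrak J$ embeds in $M_{-1}^{\,d}$. So it does not map onto $M_0/M_{-1}$, which is not isomorphic to $M_{-1}$. Hence $\mathfrak JB_0\not\subset M_{-1}$. Since the extension does not split, $\mathfrak JB_0=M_0$. So some element of $\mathfrak J$ fixes $B_0$, and therefore $B_0(x_0)\varphi\in\cP_p$.

The module $\langle B_0\varphi\rangle=M_0\boxtimes\langle\varphi\rangle$ has the subquotient $M_0\boxtimes S$. Its two constituents are
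$$
X=(M_0/M_{-1})\boxtimes S,\qquad Y=M_{-1}\boxtimes S .
$$
Let $H=\{x_0=0\}$. By Lemma \ref{small}, $S$ is a constituent of $\partial_H^\mu X$ unless $\mu=2$, and of $\partial_H^\mu Y$ unless $\mu=1$. So no $p$-uniform module has both $X$ and $Y$ as constituents.

By Corollary \ref{P} ii), $M_0\boxtimes S$ is then a quotient of a submodule $W\subset W'\oplus W''$, where $X$ does not occur in $W'$ and $Y$ does not occur in $W''$. The image of $W\cap W''$ in $M_0\boxtimes S$ has no constituent $Y$, and its cokernel has no constituent $X$. So this image is isomorphic to $X$. By Lemma \ref{box}, $M_0/M_{-1}$ embeds in $M_0$. This splits the extension, contrary to Lemma \ref{small}.
\end{proof}

\subsection{Proof of Theorem \ref{TB}}

The upper bounds follow from Theorem \ref{TA}. By Theorem \ref{depth}, $\bdim(\bS)\leq k$ implies $F_\bS\in\cP_k$. By Corollary \ref{P} we may then give positive values to some of the variables, or take Laurent coefficients, and stay in $\cP_k$.

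i) In \eqref{sum}, keep one variable on each large crown. If there is a small crown, keep also one variable on one small crown. Give generic positive values to all other variables. By positivity, the result is a nontrivial combination as in Proposition \ref{prod} with $p=r_+$. So $k\geq r_+$, and $k\geq r_++1$ if $r>r_+$.

ii) For $\D_n$ with $n\geq5$, the module $\langle f\rangle$ of Proposition \ref{large} has a mixed constituent. So $F_{\D_n}\notin\cP_0$.

By Proposition \ref{prod}, $B_0\notin\cP_0$ for every crown. The coefficient of $z$ in $F_{\D_n^*}$ at $z=0$ is $-c_\bS B_0$. So $F_{\D_n^*}\notin\cP_0$.

For a cylinder, let $x=s_1^{(1)}$ tend to $0$, and move the contour of $t_1$ to the right past the pole $t_1=x$. The remaining double integral is holomorphic at $x=0$. The residue term has a simple pole there, which comes from $\Gamma(2x)$. So
$$
\operatorname{Res}_{x=0}F_\bS=\frac{c_\bS}2\prod_{i\geq2}\Gamma(s_i^{(1)})^2\cdot B_0(s^{(2)}),
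$$
and $F_\bS\notin\cP_0$. Next, the operator $(U_1-U_2)^2$ turns the kernel into $(t_1-t_2)^2$. Since $G$ is even,
$$
(U_1-U_2)^2F_\bS=c_\bS\bigl(B_{-2}(x_1)B_{-1}(x_2)+B_{-1}(x_1)B_{-2}(x_2)\bigr).
$$
If both crowns are large, this does not lie in $\cP_1$ by Proposition \ref{prod}.

iii) The functions $F_{\D_3}$ and $F_{\D_4}$ are $\Gamma$-terms. All other surfaces are covered by i) and ii).\qed

\section{The sphere with four one-cusped crowns}\label{S6}

The proof of Theorem \ref{TC} has two parts. A generating function for a pair of one-cusped crowns needs only one integration. Extracting its Taylor coefficients needs one more, and this one is shared by both pairs.

\subsection{Taylor coefficients}

\begin{lemma}\label{tay}
Let $I(x,\zeta)$ be a $k$-fold Barnes integral for $x$ in an open set and $\zeta$ near $0$. Then its Taylor coefficients at $\zeta=0$ are, locally in $x$, finite sums of $(k+1)$-fold Barnes integrals.
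\end{lemma}

\begin{proof}
Condition (a) of Definition \ref{DB} involves only real parts. So $I$ is defined on a strip $|\re\zeta|\leq\eta<\frac12$. We have $\pi/\cos\pi\zeta=\Gamma(\frac12+\zeta)\Gamma(\frac12-\zeta)$. For large $N$, the integrand divided by $\zeta^{j+1}\cos^N\pi\zeta$ satisfies (b) in the variables $(t,\zeta)$. The $j$-th Taylor coefficient of $I/\cos^N\pi\zeta$ is $(2\pi i)^{-1}$ times the difference of its integrals over $\re\zeta=\pm\eta$. The Taylor coefficients of $I$ are linear combinations of these.
\end{proof}

\subsection{A product formula for two crowns}

Let $n=1$, $x,y>\frac12$ and $|\zeta|<\frac14$. Here $\mathcal C(x;l)=\Gamma(2x)(2\cosh\frac l2)^{-2x}$. Set
$$
\beta(x):=\sum_{d\geq0}B_d(x)\zeta^{2d}=\frac1{2\pi i}\int_{\frac12+i\R}\frac{\Gamma(x+t)\Gamma(x-t)}{t^2-\zeta^2}\,dt=\int_0^\infty\mathcal C(x;l)\,\frac{\sinh\zeta l}{\zeta}\,dl .
$$
We also use the functions
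$$
b(x):=\frac{2\sqrt\pi\,\beta(x)}{\Gamma(x+\zeta)\Gamma(x-\zeta)},\qquad
u(x):=\frac{\Gamma(x)\Gamma(x+\frac12)}{\Gamma(x+1+\zeta)\Gamma(x+1-\zeta)},
$$
$$
\phi(x,y):=\frac{x(y^2-\zeta^2)}{x+y}\,u(x)u(y),\qquad\Sigma(x,y):=\sum_{j\geq0}\phi(x+j,y).
$$
The series converges since $u(x)\sim x^{-3/2}$.

\begin{proposition}\label{pair}
We have $\ \zeta^2\,b(x)b(y)=\pi-\Sigma(x,y)-\Sigma(y,x)$.
\end{proposition}

\begin{proof}
By \eqref{U}, $\beta(x+1)=(x^2-\zeta^2)\beta(x)-4^{-x}\Gamma(2x)$. By the duplication formula this means $b(x)-b(x+1)=u(x)$. The bound $|\zeta^{-1}\sinh\zeta l|\leq2\sinh\frac l2$ gives $b(x)=O(x^{-1/2})$. So $b(x)=\sum_{j\geq0}u(x+j)$.

Since $((y+1)^2-\zeta^2)\,u(y+1)=y(y+\frac12)\,u(y)$, we have
$$
\phi(x,y+1)+\phi(y,x+1)=xy\,u(x)u(y),\qquad\phi(x,y)+\phi(y,x)=(xy-\zeta^2)\,u(x)u(y).
$$
Subtract, replace $x$ by $x+j$, and sum over $j\geq0$. As $\phi(y,x+j)\to0$, we get
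$$
\Sigma(x,y+1)-\Sigma(x,y)-\phi(y,x)=\zeta^2\,b(x)u(y).
$$
Now replace $y$ by $y+j$ and sum again. The boundary term is a limit of Riemann sums:
$$
\lim_{y\to+\infty}\Sigma(x,y)=\lim_{y\to+\infty}\sum_{j\geq1}\frac{\sqrt y}{\sqrt j\,(j+y)}=\int_0^\infty\frac{dv}{\sqrt v\,(1+v)}=\pi .
$$
This gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{TC}}

Let $\frac12<x,y<\frac32$. Closing the contour to the right gives
$$
J(x,y):=\Sigma(x,y)-\Sigma(1,y)=\frac1{2\pi i}\int_{\frac12+i\R}\phi(t,y)\,\frac{\pi\sin\pi x}{\sin\pi t\,\sin\pi(x-t)}\,dt .
$$
By the reflection formula, this is a one-fold Barnes integral in $(x,y,\zeta)$ near $(1,1,0)$. Apply Proposition \ref{pair} at the points $(x,y)$, $(x,1)$, $(1,y)$ and $(1,1)$. We get
$$
\zeta^2\bigl(b(x)-b(1)\bigr)\bigl(b(y)-b(1)\bigr)=J(x,1)+J(y,1)-J(x,y)-J(y,x).
$$
By analyticity this holds for complex $x,y$ near $1$. So $\zeta^2\beta(x)\beta(y)$ is a linear combination of at most one-fold Barnes integrals. Its coefficients depend only on $\zeta$, and are holomorphic at $\zeta=0$.

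Hence $\zeta^4\beta(x_1)\beta(x_2)\beta(x_3)\beta(x_4)$ is such a combination of at most two-fold Barnes integrals. By Lemma \ref{tay}, each of its Taylor coefficients in $\zeta$ is a finite sum of at most three-fold Barnes integrals.

Finally, $V_{0,4}=2\pi^2+\frac12\sum l_j^2$ by \cite{M07}. Writing $[\zeta^j]$ for the coefficient of $\zeta^j$, we obtain from Theorem \ref{TA}
$$
F_\bS=c_\bS\Bigl(2\pi^2\prod_{j}B_0(x_j)+3\sum_iB_1(x_i)\prod_{j\neq i}B_0(x_j)\Bigr)=c_\bS\bigl(2\pi^2[\zeta^0]+3[\zeta^2]\bigr)\prod_{j=1}^4\beta(x_j).
$$
So $\bdim(\bS)\leq3$.\qed

\begin{thebibliography}{DGKN24}

\bibitem[B72]{B72} I.~N.~Bernstein, {\it The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. 6 (1972).

\bibitem[Ch24]{Ch24} L.~Chekhov, {\it Fool's crowns, trumpets, and Schwarzian}, arXiv:2411.03913.

\bibitem[DGKN24]{DGKN24} M.~Diaz, I.~Gonzalez, I.~Kondrashuk, E.~Notte-Cuello, {\it A simple way to reduce the number of contours in the multi-fold Mellin--Barnes integrals}, arXiv:2412.13512.

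\bibitem[DLMF]{DLMF} {\it NIST Digital Library of Mathematical Functions}, dlmf.nist.gov.

\bibitem[EO07]{EO07} B.~Eynard, N.~Orantin, {\it Weil--Petersson volume of moduli spaces, Mirzakhani's recursion and matrix models}, arXiv:0705.3600.

\bibitem[GS24]{GS24} A.~B.~Goncharov, Z.~Sun, {\it Exponential volumes of moduli spaces of hyperbolic surfaces}, arXiv:2411.01615.

\bibitem[GS26]{GS26} A.~B.~Goncharov, Z.~Sun, {\it Mellin transformed exponential volumes and probabilistic moduli spaces}, arXiv:2610.26580.

\bibitem[HC18]{HC18} M.~Herrad\'on Cueto, {\it The local information of difference equations}, arXiv:1803.08611.

\bibitem[vH99]{vH99} M.~van Hoeij, {\it Finite singularities and hypergeometric solutions of linear recurrence equations}, J. Pure Appl. Algebra 139 (1999).

\bibitem[HT25]{HT25} Y.~Huang, I.~Telpukhovskiy, {\it Moduli spaces of open strings have polylogarithmic Mirzakhani volumes}, arXiv:2509.09401.

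\bibitem[HT26]{HT26} Y.~Huang, I.~Telpukhovskiy, {\it Flippered hyperbolic surfaces and renormalized volumes of their moduli spaces I}, arXiv:2608.22544.

\bibitem[LS91]{LS91} F.~Loeser, C.~Sabbah, {\it \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. 66 (1991).

\bibitem[M07]{M07} M.~Mirzakhani, {\it Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. 167 (2007).

\bibitem[SST00]{SST00} M.~Saito, B.~Sturmfels, N.~Takayama, {\it Gr\"obner deformations of hypergeometric differential equations}, Springer, 2000.

\bibitem[Y19]{Y19} Z.~Yang, {\it The quantum gravity dynamics of near extremal black holes}, JHEP 05 (2019), arXiv:1809.08647.

\end{thebibliography}
\end{document}
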